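\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section} \numberwithin{thm}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\lin}{\mathrm{lin}}

\begin{document}

\title[Bounded Sobolev Norms]{A Short Proof Of The Control Of Sobolev Norms For Semilinear Wave Equations With Localized Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy proved polynomial bounds for the $H^{s}\times H^{s-1}$ norms, $s_p<s<1$, of solutions of the defocusing wave equation in dimension $3$ with power $3\le p<5$ and compactly supported data. We give a short proof of his theorem, which shows that these norms are in fact bounded in time for the same range of $p$ and $s$. The Penrose transform reduces the problem to the time interval $[0,\pi]$ on the sphere, where one frequency splitting of the data and one energy inequality suffice.
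\end{abstract}

\maketitle

\section{Introduction}

We study real or complex solutions of the defocusing wave equation on $\R^3$
\begin{equation}\label{Eqn:NLW}
\partial_{tt}u-\Delta u=-F(u),\qquad F(u):=|u|^{p-1}u,\qquad 3\le p<5,
\end{equation}
with data $u[0]=(u_0,u_1)$, where $u[t]:=(u(t),\partial_t u(t))$.

Smooth solutions are global \cite{Jo}. For rough data, Lindblad and Sogge \cite{LS} proved local well-posedness in $H^s\times H^{s-1}$ when $s>s_c:=\frac32-\frac{2}{p-1}$. As in their theory, a \emph{solution} on $[0,T]$ is a function $u$ such that
\[
u[\cdot]\in \mathcal C([0,T];H^s\times H^{s-1}),\qquad u\in L^{2(p-1)}([0,T]\times\R^3),
\]
and such that \eqref{Eqn:NLW} holds in the sense of distributions or, equivalently, in Duhamel form. The energy is in general infinite when $s<1$. Using the Fourier truncation method of Bourgain \cite{Bo}, Kenig, Ponce and Vega \cite{KPV} nevertheless obtained global solutions for
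\[
s>s_p:=1-\frac{(5-p)^2}{2(p-1)(7-p)}.
\]
For $p=3$, where $s_p=\frac34$, see also \cite{GP,BC} and the improvement in \cite{RoyGen}. These works allow the norms to grow in time. Roy \cite{Roy} showed that the growth is slower if the data are localized.

The following theorem contains his result. We write $D:=\sqrt{-\Delta}$ and $u_{\lin}(t):=\cos(tD)u_0+\frac{\sin(tD)}{D}u_1$.

\begin{thm}\label{Thm:Main}
Let $3\le p<5$ and $s_p<s<1$. Let $(u_0,u_1)\in H^s\times H^{s-1}$ be supported in $\{|x|\le R\}$. Then \eqref{Eqn:NLW} has a unique solution $u$ on $[0,\infty)$, and
\begin{equation}\label{Eqn:Main}
\sup_{t\ge0}\|u[t]\|_{H^s\times H^{s-1}}+\sup_{t\ge0}\|(u-u_{\lin})[t]\|_{H^1\times L^2}\le C,
\end{equation}
where $C$ depends only on $p$, $s$, $R$ and $\|(u_0,u_1)\|_{H^s\times H^{s-1}}$.
\end{thm}

\textit{Comparison with the existing results}. Set
\begin{equation}\label{Eqn:Param}
\kappa:=\frac{5-p}{2},\qquad \mu:=(p-1)\Big(1+\frac1\kappa\Big),\qquad \beta:=\kappa-\mu(1-s).
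\end{equation}
The condition $s>s_p$ says exactly that $\beta>0$.

\begin{itemize}
\item \textit{Comparison with \cite{Roy}}. The parameter $\theta=\frac{4p-12}{(p-1)(7-p)}$ used there satisfies $\frac{p+1}{1-\theta}=\mu$. In our notation, \cite[Theorem 1.1]{Roy} states that if $s_p<s<1$ and the data lie in the $H^s\times H^{s-1}$ closure of smooth pairs compactly supported in $B(0,R)$, then for $T\ge1$
\begin{align*}
\|(P_{>1}u(T),\partial_tu(T))\|^2_{H^s\times H^{s-1}}&\lesssim T^{\frac{4(1-s)^2}{\beta(\beta+2(1-s))}+},\\
\|P_{<1}u(T)\|^2_{H^s}&\lesssim T^{\frac{3p-5}{p+1}+\frac{4(1-s)}{(p+1)\beta}+}.
\end{align*}
Here $P_{<1}$ and $P_{>1}$ are the smooth projections to low and high frequencies. Such data are supported in $\{|x|\le R\}$, the projections are bounded on $H^s$, and both exponents are positive. Hence both estimates follow from \eqref{Eqn:Main}.

The proof in \cite{Roy} combines the $I$-method with an approximate Shatah--Struwe estimate in a cone. It needs a commutator estimate, kernel bounds for the spatial tails of the operator $I$, flux estimates, and two bootstrap arguments with different frequency parameters. None of these appears below.

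\item \textit{Comparison with other conformal arguments}. Conformal compactification is a classical tool for smooth or finite energy solutions \cite{Ch,BSZ}, and the monotonicity that we use for $p\geq 3$ is a form of the conformal energy law \cite{GV}. The work closest to ours in method is that of de Suzzoni \cite{dS1,dS2}, who applied the Penrose transform to rough \emph{random} data. In \cite{dS2} she solves the cubic equation on the sphere as a free wave plus a finite energy remainder, and then returns to $\R^3$; we follow this outline. For \emph{radial} data, Dodson \cite{Do1,Do2,Do3} combined frequency truncation with the hyperbolic coordinates used by Shen \cite{Sh}, and proved scattering down to $s=s_c$. Theorem \ref{Thm:Main} assumes neither randomness nor symmetry.

\item \textit{Comparison with \cite{KPV}}. The count of time intervals in Section \ref{Sec:Global} is that of the Fourier truncation method, and this is why the threshold of \cite{KPV} appears. We split the data only once, as in \cite{GP}, and we let the high frequencies evolve linearly, as in \cite{BT2}.
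\end{itemize}

We now fix the notation. On the unit sphere $S^3$ let
\[
\Lambda:=(1-\Delta_{S^3})^{1/2},\qquad L:=\partial_{\tau\tau}+\Lambda^2,\qquad \|f\|_{H^\gamma}:=\|\Lambda^\gamma f\|_{L^2}.
\]
Let $\HH^\gamma:=H^\gamma(S^3)\times H^{\gamma-1}(S^3)$, with its Hilbert norm, and let $U[\tau]:=(U(\tau),\partial_\tau U(\tau))$. A \emph{free wave} is a solution of $LZ=0$; its $\HH^\gamma$ norms are constant in $\tau$. For an interval $J\subset[0,\pi]$ we write
\[
L^qL^r(J):=L^q(J;L^r(S^3)),\qquad X(J):=L^pL^{2p}(J),
\]
and we omit $J$ when $J=[0,\pi]$. The point of this choice is that $\|F(U)\|_{L^1L^2(J)}=\|U\|^p_{X(J)}$. Implicit constants may depend on $p$, $s$, the exponents in use, $R$ and the size of the data. They never depend on time or on the parameters $A$ and $N$ below. Since $\mu>p$ and $\beta>0$, we have
\begin{equation}\label{Eqn:Range}
s>1-\frac{\kappa}{p}>1-\frac{\kappa}{p-1}=s_c.
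\end{equation}

We recall two standard facts. For the first, write points of $S^3$ as $\omega=(\cos\rho,\vartheta\sin\rho)$ with $\rho\in[0,\pi]$ and $\vartheta\in S^2$, and let
\[
\Omega(\tau,\omega):=\cos\tau+\cos\rho .
\]

\begin{prop}[Penrose transform; see \cite{Ch} or {\cite[Section 3.1]{dS2}}]\label{Prop:Penrose}
The formulas
\[
\tau\pm\rho=2\arctan(t\pm|x|),\qquad \vartheta=x/|x|
\]
define a diffeomorphism from $[0,\infty)\times\R^3$ onto the part of $[0,\pi]\times S^3$ where $\Omega>0$. Identifying these two sets, we have
\begin{equation}\label{Eqn:Conf}
\Omega=\frac{2}{\langle t+|x|\rangle\langle t-|x|\rangle},\qquad d\tau\,d\omega=\Omega^4\,dt\,dx,\qquad (\partial_{tt}-\Delta)(\Omega U)=\Omega^3LU.
\end{equation}
The slice $t=0$ is mapped into $\tau=0$ by inverse stereographic projection. On it $\Omega$ equals $\Omega_0:=2\langle x\rangle^{-2}$, and $d\omega=\Omega_0^3\,dx$, $|\nabla_xf|=\Omega_0|\nabla_\omega f|$. The data of $u=\Omega U$ and of $U$ are related by
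\begin{equation}\label{Eqn:Data}
(u_0,u_1)=(\Omega_0U_0,\Omega_0^2U_1).
\end{equation}
\end{prop}

\begin{prop}[Strichartz estimates; see \cite{Ka} or {\cite[Section 2]{BT1}}]\label{Prop:Str}
Let $2<q\le\infty$, $2\le r<\infty$, $\frac1q+\frac1r\le\frac12$ and $\gamma\ge\frac32-\frac1q-\frac3r$. Then every free wave satisfies
\begin{equation}\label{Eqn:StrFree}
\|Z\|_{L^qL^r}\lesssim\|Z[0]\|_{\HH^\gamma}.
\end{equation}
If $\frac1q+\frac3r=\frac12$ and $J=[\tau_0,\tau_1]\subset[0,\pi]$, then
\begin{equation}\label{Eqn:StrInh}
\sup_{\tau\in J}\|V[\tau]\|_{\HH^1}+\|V\|_{L^qL^r(J)}\lesssim\|V[\tau_0]\|_{\HH^1}+\|LV\|_{L^1L^2(J)}.
\end{equation}
\end{prop}

The references treat $e^{\pm i\tau\sqrt{-\Delta}}$ on any compact three-dimensional manifold. The case $\frac1q+\frac1r=\frac12$ gives the others by Sobolev embedding. One may replace $\sqrt{-\Delta_{S^3}}$ by $\Lambda$, by Duhamel's formula, because their difference is bounded on every $H^\gamma$. Finally, \eqref{Eqn:StrInh} follows from \eqref{Eqn:StrFree} with $\gamma=1$ and Minkowski's inequality.

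Here is the idea of the proof. By \eqref{Eqn:Conf}, the function $u=\Omega U$ solves \eqref{Eqn:NLW} as soon as
\begin{equation}\label{Eqn:Cyl}
LU=-aF(U)\quad\text{on }[0,\pi]\times S^3,\qquad a:=\max(\Omega,0)^{p-3},
\end{equation}
with $a\equiv1$ if $p=3$. Since $p\ge3$, the coefficient $a$ is nonincreasing in $\tau\in[0,\pi]$, and $0\le a\le4$. Its time dependence can therefore only decrease the energy. Fourier truncation gives bounds that deteriorate with the length of the time interval, but this length is now $\pi$. Thus the truncation frequency can be chosen once and for all, and no decay estimate is needed.

\section{Proof of Theorem \ref{Thm:Main}}

We state three propositions and deduce the theorem from them.

The first one, proved in Section \ref{Sec:Local}, concerns the perturbed equation
\begin{equation}\label{Eqn:Pert}
LV=-aF(V+W)
\end{equation}
and the energy
\[
E(\tau):=\frac12\|V[\tau]\|^2_{\HH^1}+\frac{1}{p+1}\int_{S^3}a|V|^{p+1}(\tau,\omega)\,d\omega .
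\]

\begin{prop}[Local existence and variation of the energy]\label{Prop:Local}
Let $\frac{p-3}{2}<m<1$. There is $c=c(p)\in(0,1]$ with the following property. Let $A\ge1$, $J=[\tau_0,\tau_1]\subset[0,\pi]$ and $W\in L^\infty H^m(J)$ satisfy
\[
|J|\le cA^{-\frac{p-1}{\kappa}},\qquad \|W\|^p_{X(J)}\le A.
\]
Then, for any data with $\|V[\tau_0]\|_{\HH^1}\le A$, equation \eqref{Eqn:Pert} has a solution such that $V[\cdot]\in\mathcal C(J;\HH^1)$, $\|V\|^p_{X(J)}\le A$ and
\begin{equation}\label{Eqn:Var}
E(\tau_1)-E(\tau_0)\lesssim A^p\|W\|_{L^\infty H^m(J)}+A\|W\|^p_{X(J)}.
\end{equation}
\end{prop}

The second one, proved in Section \ref{Sec:Global} by iterating the first, solves \eqref{Eqn:Cyl}.

\begin{prop}[Bound on the cylinder]\label{Prop:Global}
Let $s_p<s<1$ and $\|(U_0,U_1)\|_{\HH^s}\le M$. Then \eqref{Eqn:Cyl} has a solution with $U[0]=(U_0,U_1)$, $U[\cdot]\in \mathcal C([0,\pi];\HH^s)$ and $\|U\|_X\le C(p,s,M)$.
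\end{prop}

The third one, proved in Section \ref{Sec:Return}, is a linear estimate.

\begin{prop}[Return to Euclidean space]\label{Prop:Return}
Let $G\in L^1L^2$, and let $Y$ solve $LY=G$ with $Y[0]=0$. Then $y:=\Omega Y$ satisfies
\[
y[\cdot]\in\mathcal C([0,\infty);H^1\times L^2),\qquad y[0]=0,\qquad \partial_{tt}y-\Delta y=\Omega^3G,
\]
and
\begin{equation}\label{Eqn:Return}
\sup_{t\ge0}\|y[t]\|_{H^1\times L^2(\R^3)}\lesssim\|G\|_{L^1L^2}.
\end{equation}
\end{prop}

We turn to the theorem.

\textit{Construction}. Define $(U_0,U_1)$ by \eqref{Eqn:Data}, extended by zero near the pole $\rho=\pi$. On distributions with support in a fixed compact set, smooth multipliers and changes of variables are bounded in Sobolev norms. Hence $\|(U_0,U_1)\|_{\HH^s}\lesssim\|(u_0,u_1)\|_{H^s\times H^{s-1}}$. Let $U$ be given by Proposition \ref{Prop:Global} and set $u:=\Omega U$. Write $U=U_{\lin}+Y$, where $U_{\lin}$ is the free wave with data $(U_0,U_1)$. Then
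\[
LY=G:=-aF(U),\qquad Y[0]=0,\qquad \|G\|_{L^1L^2}\le4\|U\|_X^p\lesssim1.
\]
We have $\Omega U_{\lin}=u_{\lin}$. For smooth data this follows from Proposition \ref{Prop:Penrose}; in general we mollify $(u_0,u_1)$, and both sides converge in $L^2_{loc}$. Thus $u=u_{\lin}+\Omega Y$. Since $\Omega^3G=-F(u)$, Proposition \ref{Prop:Return} shows that $u$ satisfies \eqref{Eqn:NLW} with the right data, and that $u[\cdot]$ is continuous in $H^s\times H^{s-1}$.

Next, $U_{\lin}\in L^{2(p-1)}L^{2(p-1)}$ by \eqref{Eqn:StrFree}, because $s>s_c$, and $Y\in L^8L^8$ by \eqref{Eqn:StrInh}. Since $4\le2(p-1)<8$ and $\Omega\le 2$, we get
\[
\int_0^\infty\!\!\int_{\R^3}|u|^{2(p-1)}\,dx\,dt=\iint_{\Omega>0}\Omega^{2(p-1)-4}|U|^{2(p-1)}\,d\omega\,d\tau<\infty.
\]
So $u$ is a solution on $[0,\infty)$.

\textit{Bounds}. The second term of \eqref{Eqn:Main} is bounded by \eqref{Eqn:Return}. It remains to check that $\|u_{\lin}[t]\|_{H^s\times H^{s-1}}\lesssim1$. This is clear except for the part of $\frac{\sin(tD)}{D}u_1$ with frequencies $|\xi|\le1$. There $|\widehat{u_1}(\xi)|\lesssim\|u_1\|_{H^{s-1}}$ because of the support of $u_1$, and $|\xi|^{-1}$ is square integrable on the unit ball. This proves \eqref{Eqn:Main}.

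\textit{Uniqueness}. We recall the usual argument. Two solutions $u,\tilde u$ on $[0,T]$ lie in $L^2_{t,x}\cap L_{t,x}^{2(p-1)}\subset L^4_{t,x}$. Suppose that their data agree at the left endpoint of an interval $J$. Strichartz's inequality $\|z\|_{L^4_{t,x}}\lesssim\|\partial_{tt}z-\Delta z\|_{L_{t,x}^{4/3}}$, valid for zero data \cite{St,LS}, gives on $J\times\R^3$
\[
\|u-\tilde u\|_{L^4_{t,x}}\lesssim\Big(\|u\|^{p-1}_{L_{t,x}^{2(p-1)}}+\|\tilde u\|^{p-1}_{L_{t,x}^{2(p-1)}}\Big)\|u-\tilde u\|_{L^4_{t,x}}.
\]
We can divide $[0,T]$ into finitely many intervals on which the first factor is small. Hence $u=\tilde u$. \qed

\section{Proof of Proposition \ref{Prop:Local}}\label{Sec:Local}

\textit{Existence}. Let $\mathcal B:=\{V:\|V\|_{X(J)}\le A^{1/p}\}$. For $V\in\mathcal B$, let $\Phi(V)$ solve $L\Phi(V)=-aF(V+W)$ with the given data at $\tau_0$. For $V,V'\in\mathcal B$, H\"older's inequality gives
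\begin{align*}
\|aF(V+W)\|_{L^1L^2(J)}&\lesssim A,\\
\|aF(V+W)-aF(V'+W)\|_{L^1L^2(J)}&\lesssim A^{\frac{p-1}{p}}\|V-V'\|_{X(J)}.
\end{align*}
The pair $(\frac{2p}{p-3},2p)$ is allowed in \eqref{Eqn:StrInh}, and
\[
\|f\|_{X(J)}\le|J|^{\frac\kappa p}\|f\|_{L^{\frac{2p}{p-3}}L^{2p}(J)},\qquad |J|^{\frac\kappa p}\le c^{\frac\kappa p}A^{-\frac{p-1}{p}}.
\]
Therefore
\[
\|\Phi(V)\|_{X(J)}\lesssim c^{\frac\kappa p}A^{\frac1p},\qquad \|\Phi(V)-\Phi(V')\|_{X(J)}\lesssim c^{\frac\kappa p}\|V-V'\|_{X(J)},
\]
with constants depending only on $p$. For small $c$, the map $\Phi$ is a contraction of $\mathcal B$. Its fixed point $V$ has $\|LV\|_{L^1L^2(J)}\lesssim A$. Hence $V[\cdot]\in\mathcal C(J;\HH^1)$, and
\begin{equation}\label{Eqn:VBound}
\|\partial_\tau V\|_{L^\infty L^2(J)}+\|V\|_{L^qL^r(J)}\lesssim A
\end{equation}
for every pair $(q,r)$ allowed in \eqref{Eqn:StrInh}.

\textit{Variation of the energy}. The linear energy identity reads
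\[
\Big[\frac12\|V[\tau]\|_{\HH^1}^2\Big]_{\tau_0}^{\tau_1}=-\Re\int_J\int_{S^3}aF(V+W)\,\overline{\partial_\tau V}\,d\omega\,d\tau .
\]
For almost every $\omega$, the function $V(\cdot,\omega)$ is absolutely continuous, and $F(V)\overline{\partial_\tau V}$ is integrable on $J\times S^3$. Since $a$ is nonincreasing in $\tau$, it follows that
\[
\Big[\frac1{p+1}\int_{S^3}a|V|^{p+1}\,d\omega\Big]_{\tau_0}^{\tau_1}\le\Re\int_J\int_{S^3}aF(V)\,\overline{\partial_\tau V}\,d\omega\,d\tau .
\]
We add these two relations and use $|F(V+W)-F(V)|\lesssim|V|^{p-1}|W|+|W|^p$. By \eqref{Eqn:VBound},
\begin{equation}\label{Eqn:Var1}
E(\tau_1)-E(\tau_0)\lesssim A\,\big\||V|^{p-1}W\big\|_{L^1L^2(J)}+A\|W\|^p_{X(J)}.
\end{equation}
Now take $r:=\frac{3(p-1)}{m}$ and $\frac1q:=\frac12-\frac{m}{p-1}$. This pair is allowed in \eqref{Eqn:StrInh} because $0<m<1$, and $q>p-1$ because $m>\frac{p-3}{2}$. Using $|J|\le1$, \eqref{Eqn:VBound} and the embedding $H^m\subset L^{\frac{6}{3-2m}}$, we find
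\[
\big\||V|^{p-1}W\big\|_{L^1L^2(J)}\le\|V\|^{p-1}_{L^qL^r(J)}\|W\|_{L^\infty L^{\frac6{3-2m}}(J)}\lesssim A^{p-1}\|W\|_{L^\infty H^m(J)}.
\]
Together with \eqref{Eqn:Var1}, this gives \eqref{Eqn:Var}. \qed

\section{Proof of Proposition \ref{Prop:Global}}\label{Sec:Global}

Set $m:=1-\kappa+\frac\beta2$. Then $\frac{p-3}{2}<m<s$, because $0<\beta<\kappa-(1-s)$. Let $N\ge1$, to be chosen, and let $\Pi:=\mathbf 1_{[0,N]}(\Lambda)$. Let $W$ be the free wave with data $(1-\Pi)(U_0,U_1)$. We look for $U=V+W$, where $V$ solves \eqref{Eqn:Pert} with $V[0]=\Pi(U_0,U_1)$.

\textit{Size of the two pieces}. For $(q,r)=(p,2p)$, estimate \eqref{Eqn:StrFree} requires $\gamma\ge1-\frac\kappa p$. So \eqref{Eqn:Range} and the frequency localization of $W$ give
\begin{equation}\label{Eqn:W}
\|W\|_X\lesssim1,\qquad \|W\|_{L^\infty H^m}\lesssim N^{m-s}.
\end{equation}
We also have $\|V[0]\|_{\HH^1}\lesssim N^{1-s}$. By H\"older's inequality and the embeddings $H^1\subset L^6$ and $H^{s_c}\subset L^{\frac{3(p-1)}{2}}$,
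\[
\|V(0)\|^{p+1}_{L^{p+1}}\lesssim\|V(0)\|^2_{H^1}\|V(0)\|^{p-1}_{H^{s_c}}\lesssim N^{2(1-s)}.
\]
Hence there is $K=K(p,s,M)\ge1$ such that, for all $N\ge1$, the number $A:=KN^{1-s}$ satisfies
\[
E(0)\le\frac{A^2}{4},\qquad \|W\|^p_X\le A.
\]

\textit{Iteration}. Divide $[0,\pi]$ into $n\lesssim A^{\frac{p-1}{\kappa}}$ intervals $J_j=[\tau_{j-1},\tau_j]$ of length at most $cA^{-\frac{p-1}{\kappa}}$. Let $1\le k\le n$. Suppose that Proposition \ref{Prop:Local} has been applied on $J_1,\dots,J_{k-1}$, and that $E(\tau_{k-1})\le A^2/2$. Then $\|V[\tau_{k-1}]\|_{\HH^1}\le A$, so the proposition extends $V$ to $J_k$. We sum \eqref{Eqn:Var} over $j\le k$. By \eqref{Eqn:W} and the identity $\sum_{j=1}^n\|W\|^p_{X(J_j)}=\|W\|_X^p$,
\[
\frac{E(\tau_k)-E(0)}{A^2}\lesssim nA^{p-2}N^{m-s}+A^{-1}\lesssim N^{(\mu-1)(1-s)+m-s}+N^{s-1}.
\]
By \eqref{Eqn:Param},
\[
(\mu-1)(1-s)+m-s=\mu(1-s)+m-1=-\frac\beta2<0.
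\]
The implicit constants do not depend on $k$ or $N$. We may therefore fix $N=N(p,s,M)$ so large that the last estimate gives $E(\tau_k)-E(0)\le A^2/4$. Then $E(\tau_k)\le A^2/2$, and the induction continues.

Thus $V$ is defined on $[0,\pi]$, with $\|V\|_X^p\le nA$. The function $U=V+W$ solves \eqref{Eqn:Cyl}, and $\|U\|_X\le C(p,s,M)$. \qed

\section{Proof of Proposition \ref{Prop:Return}}\label{Sec:Return}

\textit{Free waves}. Let $Z$ be a smooth free wave with data $(Z_0,Z_1)$. By Proposition \ref{Prop:Penrose}, $z:=\Omega Z$ solves the linear wave equation on $\R^3$ with data $(z_0,z_1)=(\Omega_0Z_0,\Omega_0^2Z_1)$. Since $|\nabla_x\Omega_0|\le\Omega_0\le2$ and $dx=\Omega_0^{-3}d\omega$,
\[
\|z_0\|^2_{H^1}+\|\langle x\rangle z_1\|^2_{L^2}\lesssim\int_{S^3}\Big(\frac{|Z_0|^2}{\Omega_0}+|\nabla_\omega Z_0|^2+|Z_1|^2\Big)\,d\omega\lesssim\|Z[0]\|^2_{\HH^1}.
\]
The last step is Hardy's inequality on $S^3$, as $\Omega_0=1+\cos\rho$ is comparable to the square of the distance to the pole $\rho=\pi$. The dual form of Hardy's inequality on $\R^3$ gives $\|D^{-1}z_1\|_{L^2}\le2\||x|z_1\|_{L^2}$. From $z(t)=\cos(tD)z_0+\sin(tD)D^{-1}z_1$ we conclude that
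\begin{equation}\label{Eqn:FreeReturn}
\sup_{t\ge0}\|z[t]\|_{H^1\times L^2}\lesssim\|Z[0]\|_{\HH^1}.
\end{equation}

\textit{Smooth sources}. Assume that $G$ is smooth on $[0,\pi]\times S^3$. By Proposition \ref{Prop:Penrose}, $y$ is the smooth solution of $\partial_{tt}y-\Delta y=\Omega^3G$ with zero data. The source is $O(\langle x\rangle^{-6})$ on bounded time intervals, so $y[\cdot]$ is continuous in $H^1\times L^2$.

For $\eta\in[0,\pi]$, let $Z_\eta$ be the free wave with $Z_\eta[\eta]=(0,G(\eta))$, and let $z_\eta:=\Omega Z_\eta$. Then $\|Z_\eta[0]\|_{\HH^1}=\|G(\eta)\|_{L^2}$, and Duhamel's formula for $Y$ becomes
\[
y(t,x)=\int_0^{\tau(t,x)}z_\eta(t,x)\,d\eta .
\]
The integrand vanishes at $\eta=\tau(t,x)$, so differentiating in $(t,x)$ produces no boundary term. Hence
\[
|y|+|\nabla_{t,x}y|\le\int_0^\pi\big(|z_\eta|+|\nabla_{t,x}z_\eta|\big)\,d\eta .
\]
Minkowski's inequality and \eqref{Eqn:FreeReturn} now give \eqref{Eqn:Return}.

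\textit{General sources}. Take smooth $G_n\to G$ in $L^1L^2$, with corresponding $Y_n$ and $y_n$. By \eqref{Eqn:Return}, $y_n[\cdot]$ converges in $H^1\times L^2$, uniformly on $[0,\infty)$. By \eqref{Eqn:StrInh}, $Y_n\to Y$ in $L^\infty H^1$, so the limit of $y_n$ is $\Omega Y$. Finally $\Omega^3G_n\to\Omega^3G$ in $L^1_{loc}([0,\infty)\times\R^3)$. All the conclusions therefore pass to the limit. \qed

\end{document}
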